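# The Finite Universal Locally Toroidal Polytopes of Type {3,3,3,4,3}

Claude

*Autonomous unpublished manuscript*

**Abstract.** McMullen and Schulte conjectured that only three of the universal regular 6-polytopes $\{\{3,3,3,4\},\{3,3,4,3\}_{\mathbf s}\}$ are finite. We disprove this by showing that those with $\mathbf s=(3,3,0,0)$ and $\mathbf s=(4,0,0,0)$ are finite too. There are no further examples, so the polytope is finite precisely when $\mathbf s$ has length less than $5$. This solves Grünbaum's classification problem for the type $\{3,3,3,4,3\}$. We also obtain two new finite universal polytopes of each of the other locally toroidal types of rank 6.

## 1 Introduction

A regular polytope assembled as freely as possible from finite facets and vertex-figures will usually be infinite. Grünbaum [3] asked for the exceptions when these pieces are spheres and tori. In rank 6 there are, up to duality, three Schläfli types to consider:
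$$\{3,3,3,4,3\},\qquad \{3,3,4,3,3\},\qquad \{4,3,3,4,3\}.$$
The first is the basic one, since its Coxeter group contains the other two with finite index.

McMullen and Schulte gave a list of finite universal polytopes for each type and conjectured that the lists are complete (see [4], [5, 12C–E] and [11, Problem 18]). For the polytopes
$$\mathcal U_{\mathbf s}=\{\{3,3,3,4\},\{3,3,4,3\}_{\mathbf s}\},$$
their list consists of $\mathbf s=(2,0,0,0)$, $(2,2,0,0)$ and $(3,0,0,0)$. Monson and Schulte [7] used modular reduction to prove that every $\mathcal U_{\mathbf s}$ exists, and left finiteness open. Pasechnik [8] later corrected the list for the type $\{3,3,4,3,3\}$ by coset enumeration.

Our main purpose is to prove that $\mathcal U_{(3,3,0,0)}$ and $\mathcal U_{(4,0,0,0)}$ are finite, contrary to the conjecture. In both groups, certain translations of the vertex-figures become involutions which multiply locally like point reflections of an affine space. We show that the abelian subgroups so produced overlap too much for the whole group to be infinite. The arguments need no machine computation.

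Section 2 fixes the notation, and Sections 3 and 4 contain the two finiteness proofs. In Section 5 we verify that all larger type vectors give infinite groups. Section 6 states the resulting classification (Theorem 6.1) and its consequences for the other two types.

## 2 The honeycomb {3,3,3,4,3} and its quotients

We refer to [5] for the theory of abstract regular polytopes. The Coxeter group
$$G=\langle\rho_0,\dots,\rho_5\rangle=[3,3,3,4,3]$$
is the symmetry group of a tessellation $\mathcal T$ of $\mathbb H^5$ by regular ideal cross-polytopes. We use the upper half-space model, with boundary $\mathbb R^4\cup\{\infty\}$. Put
$$\omega=\tfrac12(1,1,1,1),\qquad L=\mathbb Z^4\cup(\mathbb Z^4+\omega),\qquad D=\{x\in\mathbb Z^4:\textstyle\sum x_i\text{ even}\}.$$
Then $2L\subset D\subset L$, and $L/D$ is a four-group. Let $U$ be the set of 24 unit vectors of $L$. The 24 vectors of squared length 2 are called *roots*; they generate $D$.

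We take $\infty$ as base vertex. Its neighbours in $\mathcal T$ are the points of $L$, two of which are adjacent when their difference lies in $U$. Its stabilizer is $\langle\rho_1,\dots,\rho_5\rangle=L\rtimes F_4$. The generator $\rho_0$ is inversion in the unit sphere, and $\rho_1$ is the reflection interchanging $0$ and $e_1$. The mirrors of $\rho_2,\rho_3$ are orthogonal to vectors of $U$, and those of $\rho_4,\rho_5$ to roots.

A *hole* is a point $w\in\frac12\mathbb Z^4$ with exactly two non-integral coordinates. It is the centre of a unit square $\square_w$ with corners in $\mathbb Z^4$, and of another, $\square_w^*$, with corners in $\mathbb Z^4+\omega$. These eight corners and the opposite vertices $\infty,w$ span a facet of $\mathcal T$. Every facet at $\infty$ arises in this way.

For $s\ge2$, let $\Lambda_{\mathbf s}=sL$ if $\mathbf s=(s,0,0,0)$, and $\Lambda_{\mathbf s}=sD$ if $\mathbf s=(s,s,0,0)$. Let $N_{\mathbf s}$ be the normal closure in $G$ of this group of translations. By [7, Theorem 7.1], in dual form, $\mathcal U_{\mathbf s}$ exists. Its automorphism group is
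$$\Gamma_{\mathbf s}=G/N_{\mathbf s}.$$
This group is known to be finite for $\mathbf s=(2,0,0,0)$, $(2,2,0,0)$ and $(3,0,0,0)$ [5, 12C].

**Notation.** Elements keep their names in quotient groups. We write $[x,y]=x^{-1}y^{-1}xy$, and say that $g$ *sends* $x$ to $gxg^{-1}$.

A set of elements of order at most 2 is *flat* if $(xyz)^2=1$ for any three of its members. For a single triple this says that $z$ inverts $xy$, or equivalently that $xy$ and $xz$ commute. The products $xy$ from a flat set generate an abelian group, which every member inverts. We may then treat the members as points of an affine space, with $xy$ corresponding to $y-x$ and $xyz$ to $x-y+z$.

An infinite group is *just infinite* if all its non-trivial normal subgroups have finite index. Both finiteness proofs use the following standard facts.

**Lemma 2.1.** *Every infinite finitely generated group has a just infinite quotient. In a just infinite group, the elements with finitely many conjugates form a torsion-free abelian normal subgroup.*

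**Proof.** Subgroups of finite index are finitely generated, so Zorn's lemma gives a normal subgroup maximal among those of infinite index. This proves the first statement.

By Dicman's lemma, a torsion element with finitely many conjugates lies in a finite normal subgroup, and so is trivial here. A torsion-free group with finite conjugacy classes is abelian. For both results see [10, §14.5]. $\square$

## 3 The type vector (3,3,0,0)

In this section we work in $\Gamma=\Gamma_{(3,3,0,0)}$.

Map $G$ onto the symmetric group on the *colours* $0,\dots,4$ by $\rho_i\mapsto(i,i+1)$ for $i\le3$ and $\rho_4,\rho_5\mapsto1$. Giving $\infty$ the colour $0$ determines an equivariant colouring of the vertices of $\mathcal T$. The points of $L$ are coloured by their cosets modulo $D$. Each facet has one pair of opposite vertices of each colour. The action on colours factors through $\Gamma$.

The image $Z_\infty$ of $3L$ in $\Gamma$ acts faithfully on the colours, as the Klein four-group on $\{1,2,3,4\}$. By conjugation we obtain a group $Z_v$ for each vertex $v$.

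Let $I$ be a set of three colours. We speak of $I$-vertices, $I$-edges and $I$-triangles when only these colours occur. Every facet contains one $I$-octahedron. Adjacent facets share an $I$-triangle, so the graph of $I$-edges is connected. The $I$-neighbours of an $I$-vertex $v$ form a grid isomorphic to $\mathbb Z^4$, whose unit squares correspond to the $I$-octahedra at $v$.

Let $z_v=z_v^I$ be the element of $Z_v$ which interchanges the other two colours of $I$, and put $\tau_{uv}=z_uz_v$.

At $\infty$ we use a special notation. Let $J$ consist of $0$ and the two colours on $\mathbb Z^4$. Let $J^*$ consist of $0$ and the two colours on $\mathbb Z^4+\omega$. Then $z_v^J=z_v^{J^*}$ whenever $v$ has colour $0$. If $v$ is a point of $L$ or a hole, put
$$f(v)=z_\infty z_v,$$
using whichever of $J,J^*$ contains the colour of $v$. Translation by $m\in L$ sends $f(v)$ to $f(v+m)$.

**Lemma 3.1.**

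(a) *Let $abc$ be an $I$-triangle. The reflection whose mirror contains $a,b$ and is perpendicular to the triangle belongs to $G$, and sends $z_c$ to $z_az_cz_b$. In particular, $\{z_a,z_b,z_c\}$ is flat.*

(b) *The values of $f$ at the corners of a unit square of $\mathbb Z^4$ or $\mathbb Z^4+\omega$ commute, and*
$$f(v+e_i)f(v-e_i)=f(v)\qquad(v\in L).\tag{1}$$

(c) *The six elements $z_v$ of an $I$-octahedron form a flat set.*

**Proof.** For (a) we may take $(a,b,c)=(\infty,0,e_1)$. The reflection is then $r:x_1\mapsto-x_1$. The product $\rho_1r$ is translation by $e_1$, so $z_\infty=(\rho_1r)^3$. Hence $\rho_0,\rho_1,r$ satisfy the relations of the plane group $[3,6]$. In that group, the words
$$z_\infty,\qquad z_0=\rho_0z_\infty\rho_0,\qquad z_{e_1}=\rho_1z_0\rho_1$$
are the half-turns about the vertices of an equilateral triangle, and $r$ is the reflection in the side joining the first two. This gives (a).

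Applying (a) to the triangle $(\infty,v,v+e_i)$ gives (1), and shows that adjacent values of $f$ commute. In a coordinate plane of the grid, denote the values by $f_{mn}$. Calculating $f_{-1,-1}$ from (1) in the two possible orders gives
$$f_{00}f_{10}^{-1}f_{01}^{-1}f_{11}=f_{00}f_{01}^{-1}f_{10}^{-1}f_{11}.$$
Thus $f_{10}$ and $f_{01}$ commute, and (b) follows.

Among any three vertices of an octahedron, one is adjacent to the other two. So (c) follows from (b). $\square$

The next lemma is the key to this case.

**Lemma 3.2.** *Let $a,\bar a$; $b,\bar b$; $c,\bar c$ be the pairs of opposite vertices of an $I$-octahedron. Then*
$$\kappa_a=\kappa_a^I=\tau_{ab}\,\tau_{a\bar b}\,\tau_{ac}\,\tau_{a\bar c}\,\tau_{a\bar a}^{-3}$$
*depends only on $a$ and $I$, and $\kappa_a^2=1$.*

**Proof.** We may take $I$ to be the set of colours occurring on the 24-cell $U$. Each colour class of $U$ consists of an orthonormal basis and its negatives. Let $Y$ be generated by the $z_u$, and $Y^+$ by the $\tau_{uv}$, for $u,v\in U$.

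For $u=\pm e_i$ we have $z_u^I=z_u^J$. Lemma 3.1(b) therefore gives, by $F_4$-symmetry,
$$z_uz_{-v}=z_vz_{-u}\qquad(u,v\in U,\ u\perp v).\tag{2}$$

For a root $\alpha$, the set $O_\alpha=\{u\in U:u\cdot\alpha=1\}$ is an $I$-octahedron. Let $r_\alpha\in G$ be inversion in the unit sphere about $\alpha$. It fixes $z_u$ for $u\in O_\alpha$. If $u\cdot\alpha=0$, then $u$ has two neighbours $v,v'$ in $O_\alpha$, and the circle through $u,v,v'$ is orthogonal to that sphere. By Lemma 3.1(a),
$$r_\alpha z_ur_\alpha=z_vz_uz_{v'}.\tag{3}$$
By (2), every $z_u$ is a product of an odd number of $z_v$ with $v\cdot\alpha\ge0$. So $r_\alpha$ normalizes $Y^+$.

*Step 1: central commutators.* The eight neighbours of $a\in U$ form a cube, in which $v$ is opposite to $a-v$. By Lemma 3.1(c), the elements $\tau_{av}$ at non-opposite vertices of this cube commute. For adjacent $v,v'$ in the cube, put
$$x=\tau_{av},\quad y=\tau_{a,a-v},\quad x'=\tau_{av'},\quad y'=\tau_{a,a-v'}.$$
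The groups $\langle x,y\rangle$ and $\langle x',y'\rangle$ centralize each other. By (3), $r_{a+v-v'}$ sends the commuting elements $x',y$ to $xx'^{-1}$ and $y^{-1}y'$. Hence
$$[x,y^{-1}]\,[x'^{-1},y']=1.$$
It follows that $[x,y]$ commutes with all eight elements of the cube, and equals $[y',x']$.

Order the three colours cyclically. Then $\gamma_a=[\tau_{av},\tau_{a,a-v}]$ is the same for all neighbours $v$ whose colour follows that of $a$. Since $z_a$ inverts both entries, $\gamma_a$ commutes with $z_a$, and therefore with $z_v$ for every neighbour $v$.

Now take $a=e_1-\omega$ and $a'=e_2-\omega$. Calculating in their cubes gives
$$(z_{-\omega}z_{e_1}z_{-e_2})^2=[\tau_{a,-\omega},\tau_{a,e_1}]^{-1},\qquad
(z_{-\omega}z_{e_2}z_{-e_1})^2=[\tau_{a',-\omega},\tau_{a',e_2}]^{-1}.$$
The left sides agree by (2), so $\gamma_a=\gamma_{a'}$. By symmetry this holds for every orthogonal pair. Thus $\gamma_a$ depends only on the colour of $a$.

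Every vertex of $U$ equals or is adjacent to a vertex of any prescribed colour in $I$. The $\gamma_a$ therefore generate a central subgroup $C$ of $Y$. This subgroup is also centralized by the permutations of coordinates, since these preserve all colours.

*Step 2: the $z_u$ form a flat set modulo $C$.* By Step 1 this holds on each *star*, consisting of a vertex and its eight neighbours. Let $abc$ be a triangle in $U$. Modulo $C$, the element $\tau_{ab}$ is inverted by $z_u$ for every $u$ in the stars of $a$, $b$ and $c$.

In the colour class of $a$, these stars contain one vertex from each antipodal pair, namely the neighbour of $b$. They also contain both of $\pm(b-c)$. The other two classes behave in the same way. By (2), every $z_u$ is an odd product of elements from these stars, and so inverts $\tau_{ab}$ modulo $C$.

The elements $\tau_{ab}$ generate $Y^+$, so the claim follows. In particular $C=[Y^+,Y^+]$.

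*Step 3: a calculation in $Y^+/C$.* Take $a=e_1$, $\alpha=e_1+e_2$ and $\beta=e_1-e_2$. Write $p(u)$ additively for the class of $\tau_{au}$. Number the colour classes $1,2,3$, with $a$ in the first.

By (2), $o_i=p(u)+p(-u)$ is constant on class $i$. Let $\sigma_i$ be the sum of $p$ over the two vertices of class $i$ in $O_\alpha$, and define $\sigma_i'$ similarly for $O_\beta$. From (3),
$$r_\alpha o_i=\sigma_j+\sigma_k-o_i\quad(\{i,j,k\}=\{1,2,3\}),\qquad r_\alpha\sigma_3'=\sigma_2-\sigma_3'.$$
The first formula also holds for $r_\beta$, with primes. Moreover $o_1=\sigma_1+\sigma_1'$.

Let $\theta$ change the sign of the second coordinate. It interchanges $\alpha$ with $\beta$, and class 2 with class 3. The proof of Lemma 3.1(a), applied to the triangle $(a,\omega,\omega-e_2)$, shows that $z_a=(\theta r_\alpha)^3$. Hence
$$r_\alpha r_\beta=(\theta r_\alpha)^{-2}=z_a\theta r_\alpha.$$
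Apply both sides to $o_2$. Since $z_a$ acts as $-1$, we get
$$2\sigma_2-3\sigma_1-\sigma_1'-\sigma_3'+o_2=o_3-\sigma_1'-\sigma_2',$$
that is,
$$\sigma_2+\sigma_3-3\sigma_1=(o_3+\sigma_3+\sigma_3')-(o_2+\sigma_2+\sigma_2').\tag{4}$$

For $i=2,3,4$, let $k_i$ be the element $\kappa_a$ formed in $O_{e_1+e_i}$. The left side of (4) is the class of $k_2$. On the right, $\sigma_i+\sigma_i'$ is the sum of $p$ over all neighbours of $a$ in class $i$. So the right side is invariant under permutations of the last three coordinates.

Thus $k_3=k_2\gamma$ for some $\gamma\in C$. Interchanging the last two coordinates gives $k_4=k_2\gamma$. Hence $k_3=k_4$.

In the grid at $a$, these two octahedra correspond to perpendicular unit squares with a common edge. The stabilizer of $(a,I)$ is transitive on such pairs, and chains of such pairs connect all unit squares. So $\kappa_a$ is independent of the octahedron.

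Consequently $\kappa_a$ is centralized by the stabilizer of $(a,I)$, which contains $z_a$. Since $z_a$ also inverts it, $\kappa_a^2=1$. $\square$

**Theorem 3.1.** *The group $\Gamma_{(3,3,0,0)}$ is finite.*

**Proof.** Suppose not, and pass to a just infinite quotient.

*Step 1: $\tau_{ab}^4=1$ for every $I$-edge $ab$.* In affine notation for a flat octahedron,
$$\kappa_a=b+\bar b+c+\bar c-a-3\bar a.$$
All six elements $\kappa$ have order at most 2. Since $\kappa_{\bar a}-\kappa_a=2(\bar a-a)$, we have $4(\bar a-a)=0$, and likewise for $b$ and $c$. It follows that
$$\kappa_a-\kappa_b=6(b-a),\qquad 0=4\kappa_a=8(b-a)+8(c-a).$$
Hence $\tau_{ab}^{12}=1$ and $\tau_{ab}^4=\tau_{ac}^{-4}$.

By connectivity, the finite group $\langle\tau_{ab}^4\rangle$ is the same for all $I$-edges. It is normalized by the stabilizer of $I$, which has finite index, so it is trivial by Lemma 2.1. We now have
$$\tau_{uv}^2=\kappa_u\kappa_v,\qquad\tau_{uv}^4=1\tag{5}$$
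for any two vertices of an $I$-octahedron.

*Step 2: $\kappa_\infty^J=\kappa_\infty^{J^*}$.* For a vertex $v$ of colour $0$, put $\epsilon_v=\kappa_v^{J^*}\kappa_v^J$. If $v,\bar v$ are opposite in a facet, then $\tau_{v\bar v}$ is the same for $J$ and $J^*$. By (5), $\epsilon_v=\epsilon_{\bar v}$.

Adjacent facets share a vertex of colour $0$, so $\epsilon=\epsilon_v$ is independent of $v$. It is thus centralized by every element of $G$ which preserves all colours.

The element $\kappa_\infty^J$ is represented by an element of this kind. Indeed, in $\Gamma$ it has order at most 2, while the products $\tau_{uv}$ for $J$ induce a group of order 3 on the colours. So $\kappa_\infty^J$ both centralizes and inverts $\epsilon$. Hence $\epsilon^2=1$, and $\epsilon=1$ by Lemma 2.1.

Write $\kappa$ for the common value. It commutes with all translations in $L$, and for each hole $w$,
$$\prod_{v\in\square_w}f(v)=\kappa f(w)^{-1}=\prod_{v\in\square_w^*}f(v).\tag{6}$$

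*Step 3: a subgroup of finite index.* Let $S$ be generated by $Z_\infty$ and the $Z_v$, where $v$ runs over $L$ and the holes. It is normalized by $L\rtimes F_4$. We show that $\rho_0$ normalizes it too.

Put $w_0=(\frac12,\frac12,0,0)$. Using (1), (6) and conjugation by $Z_\infty$, we see that $S$ is generated by $Z_\infty$ and the $F_4$-conjugates of the elements
$$z_v^J,\qquad v\in\{0,1\}^4\cup\{w_0\}.$$
Now $\rho_0$ commutes with $F_4$. It interchanges $\infty$ and $0$, fixes each unit vector, and interchanges each root $\alpha$ with the hole $\alpha/2$. Up to symmetry, only two generators remain.

For $v=(1,1,1,0)$, apply Lemma 3.1(a) to the triangle $(\omega,\omega-e_4,v)$. The reflection there is $\rho_0$, and the involution attached to $v$ is $z_v^J$. So $\rho_0$ sends $z_v^J$ into $S$.

For $v=(1,1,1,1)=-\omega+3\omega$, we have $Z_v\subset\langle Z_\infty,Z_{-\omega}\rangle$, which $\rho_0$ sends into $S$.

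Thus $S$ is normal. The quotient by $S$ is an image of the finite group $\Gamma_{(3,0,0,0)}$, so $S$ has finite index.

*Step 4: the contradiction.* Suppose that $n\ge1$, that $\kappa^n=1$, and that all $f(v)^{2n}=1$. We claim that $Z_\infty$ centralizes all the elements $F(v)=f(v)^n$.

By (1), $F(v)F(v+e_i)=F(v+2e_i)$ for $v\in L$. Taking $n$th powers in (6) for $w_0$ therefore gives
$$F(2,2,0,0)=F(\tfrac12,\tfrac12,\tfrac32,\tfrac32).$$
So this element is centralized by translation by $\frac32(-1,-1,1,1)$. It is also centralized by $z_\infty$, and these two elements generate $Z_\infty$. Translating gives the claim on $L$, and (6) then gives it for holes.

First take $n=2$, as (5) permits. Then $Z_\infty$ centralizes $\kappa_v=\kappa f(v)^2$ whenever $v$ is a point of $L$ or a hole. A reflection of a common facet interchanges $\infty$ and $v$, and preserves the relevant set $J$ or $J^*$. Hence $Z_v$ centralizes $\kappa$. Thus $S$ centralizes $\kappa$, and $\kappa=1$ by Lemma 2.1.

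Every $\kappa_v$ is conjugate to $\kappa$, so by (5) we may now take $n=1$. Together with $F_4$-symmetry, the claim shows that $Z_\infty$ centralizes $S$. Lemma 2.1 gives $Z_\infty=1$. Then $S=1$, contradicting Step 3. $\square$

## 4 The type vector (4,0,0,0)

Label the vertices of the base facet of $\mathcal T$ by $\pm1,\dots,\pm5$. In this section a *face* is one of its 32 simplicial 4-faces, viewed as a set of five labels. It is *even* or *odd* according to its number of minus signs, and we take the base face to be even. For a face $y$ and $a\in y$, let $y(a)$ be obtained by replacing $a$ with $-a$. Similarly $y(a,b)$ is obtained by two replacements.

For an even face $x$, let $r_x\in G$ be the reflection in its hyperplane. Let $R$ be generated by these 16 reflections. In $\mathbb R^{1,5}$ their mirrors have normals $(1;\pm1,\dots,\pm1)$. Two mirrors are therefore perpendicular if the faces share three vertices, and parallel if they share one. So $R$ is a right-angled Coxeter group, the reflection group of the polytope $P^5$ studied in [9].

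The group $R$ is normalized by the finite group $W=\langle\rho_0,\dots,\rho_3,\rho_4\rho_3\rho_4\rangle$, and contains $\rho_5$. The cosets $RW$, $RW\rho_4$, $RW\rho_4\rho_5$ are permuted by right multiplication by each $\rho_i$, so they exhaust $G$. Hence $R$ has finite index, and every vertex of $\mathcal T$ is $R$-equivalent to one of the ten labelled vertices.

The eight even faces at a vertex $a$ form four pairs $x,x'$ with $x\cap x'=\{a\}$. In the vertex-figure, these are pairs of opposite facets of a 4-dimensional cross-polytope of edge length 1, at distance $1/\sqrt2$. The four products $r_xr_{x'}$ are thus translations by mutually orthogonal roots $\alpha_1,\dots,\alpha_4$. We have
$$\alpha_i\pm\alpha_j\in2L,\qquad 2L\subset\langle\alpha_1,\dots,\alpha_4\rangle,\qquad D=\langle\alpha_1,\dots,\alpha_4,\tfrac12\textstyle\sum\alpha_i\rangle.\tag{7}$$

Let $Q$ be the image of $R$ in $\Gamma_{(4,0,0,0)}$, or any quotient of this image. By (7), the element
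$$z_a=(r_xr_{x'})^2\qquad(x\cap x'=\{a\})$$
of $Q$ depends only on $a$. It satisfies $z_a^2=1$ and commutes with $r_x$ whenever $a\in x$. For $b\ne\pm a$, and for an odd face $y$ containing $a$, put
$$\tau_{ab}=z_az_b,\qquad d_{a,y}=z_a\,r_{y(a)}z_ar_{y(a)}.$$

**Lemma 4.1.** *Let $y$ be odd, and put $z_a'=r_{y(a)}z_ar_{y(a)}$ for $a\in y$. The ten elements $z_a,z_a'$ form a flat set. For distinct $a,b\in y$:*

(a) $d_{a,y}=\tau_{ab}^2\,d_{b,y}$;

(b) *$r_{y(b)}$ fixes $d_{a,y}$ and sends $\tau_{ab}$ to $d_{a,y}\tau_{ab}^{-1}$;*

(c) *if $x\cap y=\{a,b\}$, then $r_x$ sends $d_{a,y}$ to $d_{b,y}^{-1}$.*

**Proof.** Take $x$ as in (c). The commuting reflections $r_{y(a)}$ and $r_{y(b)}$ send $r_x$ to $r_xz_b$ and $r_xz_a$, respectively. Applying them in both orders gives
$$z_az_b'=z_bz_a'.\tag{8}$$
Thus $z_a'z_b'=z_bz_a$. For distinct $a,b,c\in y$ it follows that $z_bz_az_cz_b=z_cz_a$, so $\{z_a,z_b,z_c\}$ is flat. Its conjugate $\{z_a,z_b',z_c\}$ is flat too. So is $\{z_a,z_b,z_b'\}$, since $z_bz_az_b'=z_a'$.

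Hence the five $z_a$ and one $z_b'$ form a flat set. By (8), the remaining elements are odd products of these, so all ten form a flat set.

The formulas in (a) and (b) follow from (8), and $r_{y(b)}$ commutes with each factor of $d_{a,y}$. Finally, $r_x$ sends $r_{y(a)}$ to $z_br_{y(a)}$. It therefore sends $d_{a,y}$ to $z_az_bz_a'z_b=z_b'z_b$. $\square$

Now fix an even face $w$. For distinct $a,b\in w$, abbreviate $h_{ab}=d_{a,w(b)}$, and let
$$M_w=\langle\tau_{ab},h_{ab}: a,b\in w,\ a\neq b\rangle.$$
The $\tau_{ab}$ in this group commute, since any three vertices of $w$ lie in an odd face. By Lemma 4.1(a), we may consistently denote the classes of $\tau_{ab}$ and $h_{ab}$ in the abelianization of $M_w$ by the formal expressions $p_b-p_a$ and $q_b-2p_a$.

**Lemma 4.2.** *The group $M_w$ is normalized by every $r_{w(a,b)}$. The element $\gamma_w=[\tau_{ab},h_{ab}]$ is independent of $a,b$, is central in $M_w$, and generates its commutator subgroup. In the abelianization,*
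$$2\sum_{a\in w}(q_a-2p_a)=0.\tag{9}$$

**Proof.** Write $w=\{a,b,c,i,j\}$. By Lemma 4.1, $r_{w(a,b)}$ acts by
$$\tau_{ca}\mapsto h_{cb}\tau_{ca}^{-1},\qquad \tau_{ci}\mapsto\tau_{ci},\qquad h_{ca}\mapsto h_{ca},\qquad h_{ci}\mapsto\tau_{cj}^2h_{ci}^{-1}.\tag{10}$$
Here we may interchange $a,b$ and permute $c,i,j$. The elements on the left then generate $M_w$, which proves the first statement.

By Lemma 4.1, $\tau_{ck}$ commutes with $h_{cl}$ whenever $k\ne l$. Applying (10) to the commuting pair $\tau_{ca},h_{ci}$ shows that $h_{cb}$ and $h_{ci}$ commute. For fixed $c$, the four groups $\langle\tau_{ck},h_{ck}\rangle$ therefore centralize one another.

Applying (10) to the commuting pair $\tau_{ca},\tau_{cb}$ now gives
$$[\tau_{ca}^{-1},h_{ca}]=[\tau_{cb}^{-1},h_{cb}].$$
So this commutator centralizes all four groups. It is independent of $c$ as well, because $\tau_{ca}=\tau_{ci}\tau_{ia}$ and $h_{ca}=\tau_{ci}^2h_{ia}$, where $\tau_{ci}$ commutes with the other factors. It is therefore central in $M_w$, and its inverse is $\gamma_w$.

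Modulo $\gamma_w$, every $h$ commutes with every $\tau$. By Lemma 4.1(a), any two $h$'s can be given the same first index at the cost of factors $\tau$. So $M_w/\langle\gamma_w\rangle$ is abelian.

On this quotient, (10) is induced by the substitution which fixes $q_a,q_b,p_c,p_i,p_j$ and maps
$$p_a\mapsto q_b-p_a,\qquad p_b\mapsto q_a-p_b,\qquad q_c\mapsto2p_i+2p_j-q_c,$$
with similar formulas for $q_i,q_j$. This substitution negates the sum in (9). Hence $z_c=(r_{w(a,b)}r_{w(i,j)})^2$ fixes that sum.

On the other hand, $M_w$ is generated by elements $z_cz$ with $z^2=1$. So $z_c$ acts as $-1$ on its abelianization, and (9) follows. $\square$

Given $g\in Q$, call $h$ *good* for $g$ if $g$ commutes with $h^{2^k}$ for some $k\ge0$. In a group of class at most 2 we have
$$[h^m,h'^m]=[h,h']^{m^2},\qquad (hh')^m=h^mh'^m[h',h]^{m(m-1)/2}.$$
So the good elements of $M_w$ form a subgroup. If this subgroup contains $\gamma_w$, the quotient by it is abelian and has no 2-torsion.

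Let $\mathcal C$ be the subgroup of those $g\in Q$ for which every $\tau_{ab}$ and every $d_{a,y}$ is good. For an odd face $y$, define fifteen elements by
$$u_i=d_{i,y},\qquad u_{ij}=d_{k,y}^{-1}\,d_{k,y(i,j)}\qquad(i,j,k\in y\text{ distinct}).$$
By Lemma 4.1(a), $u_{ij}$ does not depend on $k$. The elements $u_j$ and $u_{ij}$ lie in $M_{y(i)}$, where Lemma 4.2 gives
$$[u_{ij},u_j]=\gamma_{y(i)}^2.\tag{11}$$

**Lemma 4.3.** *If the fifteen elements belonging to one odd face $y$ are good for $g$, then $g\in\mathcal C$. The subgroup $\mathcal C$ is normal in $Q$.*

**Proof.** First take $w=y(i)$. By (11), $\gamma_w$ is good. Modulo the good elements of $M_w$, we have $2p_j=q_{-i}=q_j$ for all $j\in y\setminus\{i\}$. Then (9) gives $2p_{-i}=q_{-i}$. Since the quotient has no 2-torsion, all of $M_{y(i)}$ is good.

It follows that every $\tau$ is good, using $\tau_{-i,-j}=\tau_{-i,k}\tau_{k,-j}$ for those not in these groups. By Lemma 4.1(a), every $d_{a,y'}$ with $y'=y$ or $y'=y(i,j)$ is good.

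There remain the five odd faces $y_i$ with $y_i\cap y=\{i\}$. Let $w$ be the even face with $w\cap y=\{i,j\}$. Two of its adjacent odd faces are $y_i,y_j$, and the other three have already been treated. So $\gamma_w$ is good, and (9) shows that
$$d_{-k,y_i}\,d_{-k,y_j}$$
is good for $k\in y\setminus\{i,j\}$. For fixed $k$, the four elements $d_{-k,y_i}$ lie in $M_{-y}$ and commute, by the proof of Lemma 4.2. Their pairwise products are good. Hence so are their squares, and hence the elements themselves. By Lemma 4.1(a), $g\in\mathcal C$.

Now let $x$ be even, and write $x=y(i)$. Each of the fifteen elements for $y$ lies in some $M_{y(j)}$ with $j\ne i$, and $r_x$ normalizes these groups. If $g\in\mathcal C$, the fifteen elements are therefore good for $r_xgr_x$. Thus $\mathcal C$ is normal. $\square$

**Lemma 4.4.** *If $\mathcal C$ is trivial, then so is $Q$.*

**Proof.** Fix an odd face $y$, and write $\gamma_i=\gamma_{y(i)}$ and $\epsilon_i=\gamma_i^8$. We begin with a calculation of a kind familiar from presentations of unitriangular groups (compare [1]). Put
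$$X_{mn}=(u_j^mu_i^n)^{-1}\,u_{ij}\,(u_j^mu_i^n).$$
By (11), $X_{m0}=u_{ij}\gamma_i^{2m}$ and $X_{0n}=u_{ij}\gamma_j^{2n}$. Since $u_i,u_j$ commute, every row and every column of this array is a geometric progression of commuting elements. Calculating $X_{2,-1}$ in two ways gives
$$X_{00}^{-2}X_{10}^4X_{01}X_{11}^{-2}=X_{00}^{-2}X_{01}X_{10}^4X_{11}^{-2}.$$
So $X_{10}^4$ commutes with $X_{01}$, which means that $\epsilon_i$ commutes with $\gamma_j^2$.

Next, the two ways of calculating $X_{11}^4$ give
$$\epsilon_j\,u_i^{-1}\epsilon_iu_i=\epsilon_i\,u_j^{-1}\epsilon_ju_j.$$
Thus $\mu=[\epsilon_i,u_i]$ is independent of $i$. It commutes with $u_j$, since $\epsilon_i$ and $u_i$ do when $i\neq j$. It commutes with $u_{ij}$, since $\epsilon_i$ commutes with both $X_{00}$ and $X_{0,-1}$. By Lemma 4.3, $\mu\in\mathcal C=1$. This holds for every $y$.

Now let $w$ be even and $g=\gamma_w^8$. Fix $a\in w$ and put $y=w(a)$. We have just shown that $g$ commutes with $d_{-a,y}$. It also centralizes $M_w$. For the face $y$, this leaves only the elements $u_{jk}$ with $j,k\in w\setminus\{a\}$ to consider.

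Choose $l\in w\setminus\{a,j,k\}$. By Lemma 4.1(a), $\tau_{l,-a}$ is good for $g$. The reflection $r=r_{w(j,k)}$ normalizes $\langle g\rangle$ by Lemma 4.2, so it preserves goodness. By Lemma 4.1(b),
$$d_{l,y(j,k)}=\tau_{l,-a}\cdot r\tau_{l,-a}r,$$
and the two factors commute. So this element is good, and hence so is $u_{jk}$. Lemma 4.3 now gives $\gamma_w^8=1$.

For any odd $y$, the element $u_i^8$ is consequently central in each $M_{y(j)}$ with $j\ne i$. These groups contain all fifteen elements, so $u_i^8\in\mathcal C=1$. Thus every $d$ and every $\tau$ has order a power of 2. By definition, $Q=\mathcal C=1$. $\square$

**Theorem 4.1.** *The group $\Gamma_{(4,0,0,0)}$ is finite.*

**Proof.** Otherwise we may take $Q$ to be just infinite.

*Step 1: every $\tau_{ab}$ has order a power of 2.* By Lemmas 4.3 and 4.4, $\mathcal C$ has finite index, and so is finitely generated. For some power $n$ of 2, it therefore centralizes all $\tau_{ab}^n$ and $d_{a,y}^n$. These elements lie in the torsion-free abelian normal subgroup $A$ of Lemma 2.1. We regard them as vectors in $V=A\otimes\mathbb Q$.

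The vectors $\tau_{ab}^n$ form a 1-cocycle on the boundary of the cross-polytope. This complex is simply connected and has ten vertices, so their span $V_0$ has dimension at most 9. Let $v_y$ be the image of $d_{a,y}^n$ in $V/V_0$; it does not depend on $a$.

Each $\gamma_w$ has finite order, since $\gamma_w^{n^2}=[\tau_{ab}^n,h_{ab}^n]=1$. Hence $A\cap\langle\gamma_w\rangle=1$, and multiplying (9) by $n$ gives
$$\sum_{a\in w}v_{w(a)}=0\qquad\text{for every even }w.$$
The adjacency matrix of the 5-cube has eigenvalues $\pm1,\pm3,\pm5$, so this system is non-singular. Thus every $d_{a,y}^n$ lies in $V_0$.

Fix $a$, and let $V_a\subset V_0$ be spanned by the $\tau_{ab}^n$ and the $d_{a,y}^n$. By Lemma 4.1, it is invariant under the eight $r_x$ with $a\in x$, and $z_a$ acts on it as $-1$. These reflections therefore act as four mutually commuting pairs of anticommuting involutions. This makes $V_a$ a module for $M_2(\mathbb Q)^{\otimes4}$, so its dimension is divisible by 16. As $\dim V_0\le9$, we get $V_a=0$. Hence every $\tau_{ab}^n=1$.

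*Step 2: if all $\tau_{ab}^{2m}=1$, then all $\tau_{ab}^m=1$.* By Lemma 4.1(a,b), the element $\ell=d_{a,y}^m$ depends only on $y$, and $\ell^2=1$. By Lemma 4.1(b,c), it commutes with every $r_x$ other than $r=r_{-y}$. Each $z_a$ can be written without using $r$, so $\ell$ commutes with every $z_a$.

For $x\ne-y$, the element $rr_xr$ is $r_x$ or some $z_ar_x$. So $r_x$ also commutes with $r\ell r$. Thus $\ell$ has at most two conjugates, and $\ell=1$ by Lemma 2.1.

Lemma 4.1(b) now shows that $r_x$ fixes $\tau_{cb}^m$ whenever $c\in x$. Any $\tau_{ab}^m$ equals $\tau_{ca}^{-m}\tau_{cb}^m$ for a suitable $c\in x$. So $\tau_{ab}^m$ is central, and is trivial by Lemma 2.1.

Together the two steps give $\tau_{ab}=1$ for all $a,b$. All the $z_a$ then coincide, so they are central, and hence trivial. But now $Q$ is generated by 16 commuting elements of order at most 2, a contradiction. $\square$

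## 5 Type vectors of length at least 5

To complete the classification we must rule out further finite examples.

**Theorem 5.1.** *If $|\mathbf s|\ge5$, then $\Gamma_{\mathbf s}$ is infinite.*

**Proof.** Since $\Gamma_{(s,s,0,0)}$ maps onto $\Gamma_{(s,0,0,0)}$, it suffices to treat $(4,4,0,0)$ and the vectors $(s,0,0,0)$ with $s\ge5$.

**(a) The vectors $(6,0,0,0)$ and $(4,4,0,0)$.** We use the right-angled group $R$ of Section 4. By (7), $N_{\mathbf s}\subset R$. It is enough to find an infinite image of $R$ in which the copies of $\Lambda_{\mathbf s}$ at the ten labelled vertices are trivial.

For $(6,0,0,0)$, impose $(r_xr_{x'})^3=1$ whenever $|x\cap x'|=1$. This kills $6L$, by (7). The resulting Coxeter group is infinite, because its diagram is 5-regular and so contains a circuit.

For $(4,4,0,0)$, fix an odd face and relabel it as $y=\{1,\dots,5\}$. For $\{i,j,k\}=\{1,2,3\}$, define isometries of $\mathbb R^4$ by
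$$\phi_i:\ (x_i,x_j,x_k,x_4)\mapsto(-x_i,x_j,x_k,-x_4),$$
$$\psi_i:\ (x_i,x_j,x_k,x_4)\mapsto(x_4,1-x_k,1-x_j,x_i).$$
Any two of these six involutions commute, except that $(\phi_i\psi_j)^2$ is the point reflection in $e_k$ when $i\neq j$.

Put $y'=y(4,5)$. Map $r_{y(i)}$ to $\phi_i$, $r_{y'(i)}$ to $\psi_i$, and the other ten generators to $1$. This defines a homomorphism on $R$. Its image contains distinct point reflections, and so is infinite.

At each of the vertices $1,2,3$, two of the translations $2\alpha_1,\dots,2\alpha_4$ map to the same point reflection, and the other two map to $1$. At the remaining vertices all four map to $1$. By (7), $4D$ is killed at every vertex.

**(b) The vectors $(s,0,0,0)$ with $s\ge7$.** The group $G$ acts faithfully on the lattice $E=\mathbb Z\oplus L\oplus\mathbb Z$, preserving the form $q(a,x,b)=|x|^2-ab$. Here $\rho_0$ interchanges $a$ and $b$, and translation by $m$ acts as
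$$t_m(a,x,b)=(a,\ x+am,\ b+2m\cdot x+a|m|^2).$$
The point of $\mathbb H^5$ at height $h$ above $u$ is represented by $(1,u,|u|^2+h^2)$.

The kernel $G(s)$ of reduction modulo $s$ is torsion-free, and meets $L\rtimes F_4$ in $sL$. So $\mathbb H^5/G(s)$ is a manifold of finite volume with toral cusps. The other images of the horoball $h>1$ have Euclidean diameter $1/a$ for positive integers $a$, so all its images are disjoint. We may therefore choose disjoint cusps whose boundary tori have shortest closed geodesics of length arbitrarily close to $s>2\pi$.

Coning off cusp tori with no closed geodesic of length at most $2\pi$ yields a compact, locally CAT(0) pseudomanifold. This is due to Mosher and Sageev; see [2, Theorem 2.7]. The resulting space is aspherical and has non-zero top homology modulo 2. Its fundamental group $G(s)/N_{\mathbf s}$ is therefore torsion-free and non-trivial, and so infinite.

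**(c) The vector $(5,0,0,0)$.** We count intersections with hyperplanes, in the spirit of Millson [6]. Let
$$B((a,x,b),(a',x',b'))=2x\cdot x'-ab'-a'b.$$
Define $\chi:\mathbb Z/5\mathbb Z\to\mathbb Z$ by $\chi(\pm1)=\pm1$ and $\chi=0$ elsewhere. For $\xi\in E/5E$ with $q(\xi)=2$, and $P,P'\in\mathbb H^5$, put
$$c_\xi(P,P')=\frac12\sum_{\eta\in E,\ q(\eta)=1}\chi(B(\eta,\xi))\,\big(\operatorname{sgn}B(\eta,P')-\operatorname{sgn}B(\eta,P)\big).$$
The sum is finite because the hyperplanes $\eta^\perp$ form a locally finite family. It is additive along paths, odd in $\xi$, and invariant under the simultaneous action of $G$. So $h_\xi(g)=c_\xi(P,gP)$ is a homomorphism from the stabilizer of $\xi$ to $\mathbb Q$, independent of $P$.

Take $P=(1,0,4)$. Only the vectors $\eta=(0,e,k)$, with $e\in U$ and $k\in\mathbb Z$, have hyperplanes reaching height 2. For $\xi=(a,x,b)$ we obtain
$$c_\xi(P,t_mP)=\frac12\sum_{e\in U}\sum_{k\in\mathbb Z}\chi(2e\cdot x-ka)\,\big(\operatorname{sgn}(2e\cdot m-k)+\operatorname{sgn}k\big).\tag{12}$$

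We claim that (12) vanishes for $m\in5L$. If $a\not\equiv0$, each inner sum runs over whole periods of $\chi$ and is zero. If $a\equiv0$, then $|x|^2\equiv2$, and it suffices to show that the vectors $e\in U$ with $2e\cdot x\equiv1$ sum to zero. Up to signed permutations there are three cases, and the sum vanishes in each:

| $x \bmod 5$ | vectors $e$ with $2e\cdot x\equiv1$ |
|---|---|
| $(1,1,0,0)$ | none |
| $(2,2,2,0)$ | $-e_1,\ -e_2,\ -e_3,\ \omega,\ \omega-e_4$ |
| $(1,1,1,2)$ | $-e_4,\ \omega-e_4,\ e_1+e_4-\omega,\ e_2+e_4-\omega,\ e_3+e_4-\omega$ |

The claim holds for every $\xi$. By invariance, every $h_\xi$ vanishes on $N_{(5,0,0,0)}$. It remains to find one which is non-zero.

Take $\xi=(1,0,-2)$. Then (12) becomes
$$c_\xi(P,t_mP)=-\sum_{e\in U}\vartheta(2e\cdot m),$$
where $\vartheta(j)=0,\frac12,1$ for $j\equiv0,\pm1,\pm2\pmod5$, respectively. The value is $-10$ for $m=\pm e_1$, and $-15$ for $m=\pm m'$, where $m'=(2,1,1,0)$.

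For $|m|^2\equiv1\pmod5$, put $g_m=t_m\rho_0t_m$. The three factors of $g_m^{-1}$ take $\xi$ successively to
$$(1,-m,-1),\qquad(-1,-m,1),\qquad-\xi.$$
Split the path from $P$ to $g_mP$ at $t_mP$ and $t_m\rho_0P$. The middle contribution is $c_{(1,-m,-1)}(P,\rho_0P)$. Only $\eta=\pm(1,0,-1)$ can contribute to it, and their weight is $\chi(\pm2)=0$. Therefore
$$c_\xi(P,g_mP)=c_\xi(P,t_mP)+c_\xi(P,t_{-m}P).$$
The element $g=g_{m'}g_{e_1}^{-1}$ fixes $\xi$, and
$$h_\xi(g)=c_\xi(g_{e_1}P,g_{m'}P)=-30+20\ne0.$$
So $g$ has infinite order in $\Gamma_{(5,0,0,0)}$. $\square$

## 6 Locally toroidal polytopes of rank 6

### 6.1 The type {3,3,3,4,3}

**Theorem 6.1.** *The universal regular polytope $\{\{3,3,3,4\},\{3,3,4,3\}_{\mathbf s}\}$ is finite if and only if $\mathbf s$ is one of*
$$(2,0,0,0),\quad(2,2,0,0),\quad(3,0,0,0),\quad(4,0,0,0),\quad(3,3,0,0).$$

**Proof.** These are exactly the type vectors of length less than 5. The first three cases are in [5, 12C], and the last two are Theorems 4.1 and 3.1. Theorem 5.1 excludes all others. $\square$

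In particular, among the modular polytopes $\mathcal P(G^d)$, $d\ge3$, of type $\{3,4,3,3,3\}$ constructed in [7, §7.2], exactly those with $d=3$ or $4$ are covered by a finite universal polytope with the same facets and vertex-figures.

### 6.2 The types {3,3,4,3,3} and {4,3,3,4,3}

The subgroup relations of [5, 12A] carry the two new examples over to the remaining types.

**Theorem 6.2.** *The following universal regular polytopes exist and are finite:*
$$\{\{3,3,4,3\}_{(3,0,0,0)},\{3,4,3,3\}_{(3,3,0,0)}\},\qquad\{\{4,3,3,4\}_{(3,3,0,0)},\{3,3,4,3\}_{(3,0,0,0)}\},$$
$$\{\{3,3,4,3\}_{(2,2,0,0)},\{3,4,3,3\}_{(4,0,0,0)}\},\qquad\{\{4,3,3,4\}_{(2,2,2,2)},\{3,3,4,3\}_{(2,2,0,0)}\}.$$

**Proof.** As recorded in [7, §7.2], the subgroups
$$H=\langle\rho_4,\rho_5,\rho_3\rho_4\rho_3,\rho_2,\rho_1,\rho_0\rangle\cong[3,3,4,3,3],$$
$$K=\langle\rho_3,\rho_4,\rho_5,\rho_2\rho_3\rho_4\rho_3\rho_2,\rho_1,\rho_0\rangle\cong[4,3,3,4,3]$$
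have index 5 and 10 in $G$. In the colouring of Section 3, they are therefore the full stabilizers of the colour $4$ and of the pair $\{3,4\}$.

Each has two orbits on the vertices of $\mathcal T$. The corresponding vertex stabilizers are its facet and vertex-figure subgroups. Their translation lattices are $D$ and $L$ for $H$, and $\mathbb Z^4$ and $D$ for $K$.

Let $\mathbf s$ be $(3,3,0,0)$ or $(4,0,0,0)$, so that $\Lambda_{\mathbf s}$ is $3D$ or $4L$. In both cases $\Lambda_{\mathbf s}\subset D$. So $N_{\mathbf s}$ is the normal closure, in either $H$ or $K$, of the copies of $\Lambda_{\mathbf s}$ in the two stabilizers. Expressing $\Lambda_{\mathbf s}$ in terms of their translation lattices gives the type vectors displayed, the first row for $3D$ and the second for $4L$.

Thus $H/N_{\mathbf s}$ and $K/N_{\mathbf s}$ have the defining presentations of the four universal groups. They are finite by Theorems 3.1 and 4.1.

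For the second row, existence follows from the polytopes with modulus 4 in [7, §7.2], up to duality. For the first row, the toroidal subgroups do not collapse, because $\mathcal U_{\mathbf s}$ exists. Each group maps onto the corresponding string C-group with modulus 3 in [7, §7.2], injectively on the group of $\{3,3,4,3\}_{(3,0,0,0)}$. The quotient criterion [5, 2E17] then gives the intersection property. $\square$

**Remarks.** The two polytopes of type $\{3,3,4,3,3\}$ above are not among the five finite universal examples listed in [8]. The full classification for the two types of this subsection remains open. Since Sections 3 and 4 argue by contradiction, they do not determine the orders of the new groups.
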